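\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\PP{\mathcal{P}}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{Three Coverings Cost Superlinearly More Than Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every $m_2$-fold covering by members of a family of sets splits into two coverings. How thick must a covering be to split into $k$? It was open whether thickness $Ckm_2$ always suffices for an absolute constant $C$. We show that it does not: for three coverings, thickness $\Omega(m_2^{5/3})$ can be necessary. The best previous lower bound was about $\frac83m_2$. Equivalently, the polychromatic threshold $m_3$ of a hereditary hypergraph family is not bounded by a linear function of $m_2$. In our example the decompositions into two coverings can be found sequentially. For all families with this property we prove an upper bound that is quadratic in both $k$ and the sequential threshold.
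\end{abstract}

\section{Introduction}

A finite collection of sets is an {\em $m$-fold covering} of a set $Q$ if at least $m$ of its members pass through each point of $Q$. It {\em splits into $k$ coverings} if it has a partition into $k$ parts, each of which covers $Q$. Regard the sets as the vertices of a hypergraph, and let the sets through a point form an edge. A splitting is then a {\em polychromatic $k$-coloring}, one in which every edge contains all $k$ colors.

\medskip

\noindent {\bf Definition.} For a finite hypergraph $\HH$, let $m_k(\HH)$ be the least $m$ with the following property: every set $X$ of vertices has a $k$-coloring such that $E\cap X$ contains all $k$ colors whenever $E$ is an edge and $|E\cap X|\ge m$. For a family of hypergraphs, $m_k$ is the supremum over its members.\footnote{Since all sets $X$ are allowed, $m_k(\HH)$ is the usual threshold of the {\em hereditary} family generated by $\HH$, see \cite{survey,P3}.}

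\medskip

Keszegh and P\'alv\"olgyi \cite{KP} proved $m_2\le 12$ for the translates of an octant in $\R^3$. Building on this, Cardinal, Knauer, Micek and Ueckerdt \cite{CKMU} bounded $m_k$ for octants by a polynomial in $k$. Linear bounds hold for halfplanes \cite{SY} and for the translates of a convex polygon \cite{GV}. A central question of the area is whether such results need geometry at all, or whether a bound on $m_2$ alone controls $m_k$.

Berge \cite{B} proved that $m_2=2$ implies $m_k\le k$. Keszegh and P\'alv\"olgyi conjectured (see \cite{survey}) that in general
\begin{equation}\label{strong}
m_k\le (k-1)(m_2-1)+1.
\end{equation}
P\'alv\"olgyi refuted this by an example with $m_2=3$ and $m_3=6$ \cite{P1}. He then obtained $m_3\ge 2m_2$ \cite{P2} and $m_3\ge\frac83m_2-O(1)$ \cite{P3} for all larger values of $m_2$. These examples exceed (\ref{strong}) only by a constant factor. They leave open the possibility, raised in the survey of Dam\'asdi, Keszegh, Pach, P\'alv\"olgyi and T\'oth \cite[Section 2.1.1]{survey}, that
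\begin{equation}\label{linear}
m_k\le C\cdot k\cdot m_2
\end{equation}
holds with an absolute constant $C$. Our main result rules this out.

\begin{thm}\label{mainthm}
For every positive integer $r$ there is a finite family $\PP$ of sets with the following properties. Every $(3r^3+1)$-fold covering of any set by members of $\PP$ splits into two coverings. Yet $\PP$ is an $r^5$-fold covering of a set $Q$ that does not split into three coverings of $Q$.
\end{thm}

We prove it in Section \ref{secmain}, in the following dual form.

\begin{thm}\label{dualthm}
For every positive integer $r$ there is a finite $(r^5+2r^3)$-uniform hypergraph $\HH$ with $m_2(\HH)\le 3r^3+1$ that has no polychromatic $3$-coloring.
\end{thm}

Given $h$, take the largest $r$ with $3r^3+1\le h$, and add to $\HH$ a disjoint complete $(h-1)$-uniform hypergraph on $2h-3$ vertices. This makes $m_2$ equal to $h$. Since $3^{5/3}<7$ and $m_k\ge m_3$ for $k\ge3$, we get

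\begin{cor}
For every large enough $h$ there is a hereditary family with $m_2=h$ and $m_3\ge h^{5/3}/7$. In particular, (\ref{linear}) fails for every $C$ and every $k\ge3$.
\end{cor}

The constructions of \cite{P2,P3} rest on counting: some color class is too small to meet all edges. Counting cannot give more than a constant factor, since by \cite{P3} the integrality gap of the weighted transversal problem is at most $5000m_2$. By the same result, for any nonnegative vertex weights our hypergraph has a transversal carrying only an $O(r^{-2})$ fraction of the total weight, although it does not have three disjoint transversals. Our argument is closer to that of Pach, Tardos and T\'oth \cite{PTT}, who find a bad edge by following a given coloring down a tree. We follow three branches at once, arranged in a cycle, and use a Ramsey argument to make many branches share the vertices that they borrow from the next one.

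In Section \ref{secupper} we show that the exponent $5/3$ is exact for this type of construction.

The survey \cite{survey} also asks whether $m_k$ is at least bounded by a polynomial in $k$ and $m_2$. We prove such a bound when the two-colorings can be produced one vertex at a time. Call $\HH$ {\em $h$-sequential} if its vertices can be ordered, and every vertex set $X$ can be given a two-coloring $\chi_X$, such that
\begin{itemize}
\item no edge meets $X$ in a monochromatic set of size at least $h$, and
\item $\chi_X(v)$ depends only on $\{u\in X: u\le v\}$.
\end{itemize}
Thus the hypergraph is known in advance, and only $X$ is revealed online. The hypergraph of Theorem \ref{dualthm} will be $(3r^3+1)$-sequential. For sequential hypergraphs the square of (\ref{strong}) is a valid bound, as we prove in Section \ref{secseq}.

\begin{thm}\label{seqthm}
If $\HH$ is $h$-sequential, then $m_k(\HH)\le\big((k-1)(h-1)+1\big)^2$ for every $k\ge2$.
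\end{thm}

So the largest possible $m_3$ of an $h$-sequential hypergraph lies between $\Omega(h^{5/3})$ and $(2h-1)^2$.

\section{Proof of Theorems \ref{mainthm} and \ref{dualthm}}\label{secmain}

We first build an infinite hypergraph, and pass to a finite part of it at the end. The indices $i$ and $j$, as well as the three colors, are elements of $\Z_3$.

The vertex set $V$ is the set of positive integers. Assign to every $v\in V$ a triple
\[
\big(A_0(v),A_1(v),A_2(v)\big)
\]
of subsets of $\{1,\dots,v-1\}$, in such a way that every triple of finite subsets of $V$ is assigned to infinitely many vertices. This is possible because there are only countably many such triples.

A finite set $C\subset V$ is an {\em $i$-chain} if $A_i(v)=\{u\in C:u<v\}$ for every $v\in C$. The {\em shadow} of an $i$-chain $C$ is
\[
\sh(C)=\bigcup_{v\in C}A_{i+1}(v).
\]
The index $i$ will always be clear from the context. The empty set is an $i$-chain. If $C$ is an $i$-chain and $A_i(v)=C$, then $C\cup\{v\}$ is an $i$-chain with shadow $\sh(C)\cup A_{i+1}(v)$.

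A set $E$ is an {\em edge} if, for some $i$, it is the disjoint union of
\begin{itemize}
\item $r^3$ $i$-chains, each with $r^2$ vertices, and
\item a set $S$ of $2r^3$ vertices that contains the shadows of all these chains.
\end{itemize}
Every edge has $r^5+2r^3$ vertices.

\begin{claim}\label{two}
Every $X\subset V$ has a two-coloring such that $|E\cap X|\le3r^3$ whenever $E$ is an edge and $E\cap X$ is monochromatic. The color of $v$ depends only on $X\cap\{1,\dots,v\}$.
\end{claim}

\begin{proof}
We color $X$ in increasing order. When $v\in X$ is reached, call $i$ {\em active} if $A_i(v)\cap X$ is not empty and
\[
M_i=\big(A_i(v)\cup A_{i+1}(v)\big)\cap X
\]
is monochromatic. If both $i$ and $i+1$ are active, then $M_i$ and $M_{i+1}$ have the same color, as both contain the non-empty set $A_{i+1}(v)\cap X$. Any two distinct elements of $\Z_3$ are consecutive, so all the sets $M_i$ with $i$ active have the same color. Give $v$ the other color. If no index is active, color $v$ red.

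Let $E$ be an edge made of $i$-chains, and suppose that $E\cap X$ is monochromatic. Assume that one of its chains contains two vertices $u<v$ of $X$. Then $u\in A_i(v)$ and $A_i(v)\cup A_{i+1}(v)\subset E$. Hence $i$ was active at $v$, and $v$ got a color different from that of $u$, a contradiction. So each chain has at most one vertex in $X$, and $|E\cap X|\le r^3+|S|=3r^3$.
\end{proof}

Now fix an arbitrary coloring of $V$ with the three colors $0,1,2$. Our goal is to find an edge that misses a color. Call an $i$-chain {\em pure} if all its vertices have color $i$ and all vertices of its shadow have color $i+1$.

A single long pure chain is easy to find. Keep a pure $i$-chain for each $i$, and take a vertex whose triple consists of these three chains. If its color is $i$, then it extends the $i$-chain. The difficulty is to find many disjoint long pure chains whose shadows nearly coincide. For this we use the product Ramsey theorem.

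\begin{lem}[see \cite{GRS}]\label{box}
For every $n$ there is a $\rho(n)\ge n$ with the following property. If $I_0,I_1,I_2$ have at least $\rho(n)$ elements each and $I_0\times I_1\times I_2$ is colored with three colors, then there are $n$-element sets $I_j'\subset I_j$ such that $I_0'\times I_1'\times I_2'$ is monochromatic.
\end{lem}

A {\em system of size $n$ and type $(a_0,a_1,a_2)$} consists, for each $i$, of an $n$-element index set $I_i$ and of pairwise disjoint pure $i$-chains $C_i(x)$, $x\in I_i$, such that
\[
|C_i(x)|=a_ir\quad\text{for all }x\in I_i,
\qquad\text{and}\qquad
\Big|\bigcup_{x\in I_i}\sh(C_i(x))\Big|\le 2a_ir^2 .
\]
Empty chains give systems of type $(0,0,0)$ of every size.

\begin{claim}\label{round}
For every $n$ there is an $N(n)\ge n$ with the following property. If there is a system of size $N(n)$ and type $(a_0,a_1,a_2)$, where all $a_i<r$, then there is a system of size $n$ whose type is obtained by increasing one $a_i$ by $1$.
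\end{claim}

\begin{proof}
Let $N(n)$ be the result of applying $\rho$ to $n$ repeatedly, $3r$ times. We grow {\em tails} on the chains of the given system, while shrinking the index sets. The chain $C_i(x)$ has a separate tail $T_i(x,y)$ for every $y\in I_{i+1}$. We also keep an integer $b_i$ for every $i$, and a vertex set $Z_i(y)$ for every $i$ and $y\in I_{i+1}$. The following properties will hold for all $i$, $x\in I_i$ and $y\in I_{i+1}$.

\begin{enumerate}
\item $T_i(x,y)$ has $b_i$ vertices, it is disjoint from $C_i(x)$, and $C_i(x)\cup T_i(x,y)$ is a pure $i$-chain.
\item For fixed $i$ and $y$, the chains $C_i(x)\cup T_i(x,y)$, $x\in I_i$, are pairwise disjoint.
\item $A_{i+1}(v)\subset C_{i+1}(y)\cup Z_i(y)$ for every $v\in T_i(x,y)$.
\item $|Z_i(y)|\le b_ir$.
\end{enumerate}

The point of Property 3 is that its right-hand side does not depend on $x$. At the start all $b_i$ are $0$, and all tails and all sets $Z_i(y)$ are empty. As long as $b_0,b_1,b_2<r$, we repeat the following three steps.

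\begin{description}
\item[Step (a)] For every $(x_0,x_1,x_2)\in I_0\times I_1\times I_2$ choose a vertex $v=v(x_0,x_1,x_2)$ with
\[
A_j(v)=C_j(x_j)\cup T_j(x_j,x_{j+1})\qquad(j\in\Z_3).
\]
Each triple is assigned to infinitely many vertices, so we may choose these vertices to be different from each other and from all vertices used before.

\item[Step (b)] Using Lemma \ref{box}, shrink $I_0,I_1,I_2$ so that all the vertices $v(x_0,x_1,x_2)$ have the same color. Denote this color by $i$.

\item[Step (c)] Fix one $z\in I_{i+2}$. For all $x\in I_i$ and $y\in I_{i+1}$, add to $T_i(x,y)$ the vertex chosen for $x_i=x$, $x_{i+1}=y$, $x_{i+2}=z$. For all $y\in I_{i+1}$, add the vertices of $T_{i+1}(y,z)$ to $Z_i(y)$. Increase $b_i$ by $1$.
\end{description}

Shrinking the index sets preserves the four properties, so we only have to check Step (c), for the index $i$ of Step (b). The vertex $v$ added to $T_i(x,y)$ has color $i$, and $A_i(v)$ is exactly the chain to which it is added. Moreover,
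\[
A_{i+1}(v)=C_{i+1}(y)\cup T_{i+1}(y,z).
\]
This set is a pure $(i+1)$-chain, so its vertices have color $i+1$. This gives Property 1, and the same formula gives Property 3. Property 2 holds because the added vertices are new and distinct. Property 4 holds because $|T_{i+1}(y,z)|=b_{i+1}<r$.

After fewer than $3r$ repetitions some $b_i$ reaches $r$. By the choice of $N(n)$, the shrinking can be done so that every index set still has at least $n$ elements. Fix one $y\in I_{i+1}$, and replace $C_i(x)$ by $C_i(x)\cup T_i(x,y)$ for all $x\in I_i$. Leave the chains $C_j(x)$ with $j\ne i$ unchanged, and discard all other tails. By Properties 1 and 2, the new $i$-chains are pure and pairwise disjoint, and each has $(a_i+1)r$ vertices. By Properties 3 and 4, the union of their shadows has grown by at most
\[
|C_{i+1}(y)|+|Z_i(y)|\le a_{i+1}r+r^2\le2r^2 .
\]
Keeping $n$ elements of each index set, we get the required system.
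\end{proof}

\begin{claim}\label{three}
Some edge misses a color.
\end{claim}

\begin{proof}
Start with a system of type $(0,0,0)$ whose size is obtained by applying $N$ to $3r^3$ repeatedly, $3r$ times. Apply Claim \ref{round} until some $a_i$ equals $r$, which takes fewer than $3r$ applications. We get at least $3r^3$ disjoint pure $i$-chains with $r^2$ vertices each, whose shadows together have at most $2r^3$ vertices.

Take $r^3$ of these chains, and let $S$ be the union of their shadows. It has color $i+1$, so it is disjoint from the chains. Enlarge $S$ to exactly $2r^3$ vertices, using vertices of the remaining $i$-chains. The chosen chains and $S$ form an edge with no vertex of color $i+2$.
\end{proof}

Let $\HH_n$ have vertex set $\{1,\dots,n\}$, and let its edges be the edges contained in this set. A polychromatic $3$-coloring of $\HH_{n+1}$ restricts to one of $\HH_n$. If every $\HH_n$ had such a coloring, then K\"onig's lemma would give a coloring of $V$ in which every edge contains all three colors, contrary to Claim \ref{three}. So some $\HH_n$ has no polychromatic $3$-coloring. By Claim \ref{two} it is $(3r^3+1)$-sequential, and in particular $m_2(\HH_n)\le3r^3+1$. This proves Theorem \ref{dualthm}.

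For Theorem \ref{mainthm}, let $Q$ be the set of edges of this hypergraph. For each vertex $v$, put into $\PP$ the set of edges that contain $v$, together with one private point to keep these sets distinct. The private points are covered only once, so they play no role. Subfamilies of $\PP$ correspond to the vertex sets $X$, and splittings to polychromatic colorings.\hfill$\Box$

\section{Other parameters and a matching upper bound}\label{secupper}

The proof above works on two scales, chains and tails. One might hope to get a larger exponent from more scales, or from chains of different lengths. The next claim shows that this is impossible. It also applies to traces, since we may intersect all the sets $A_j(v)$ with $X$.

\begin{claim}\label{sharp}
Let $V$ be a finite ordered set, and assign to every $v\in V$ three sets $A_0(v),A_1(v),A_2(v)$ of earlier vertices. For every $s\ge1$ there is a $3$-coloring of $V$ with the following property. Suppose that, for some $i$, the set $E$ is the union of at most $s$ $i$-chains and of a set $S$ that contains their shadows and has at most $s$ vertices. If $E$ misses a color, then $|E|\le8s^{5/3}$.
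\end{claim}

\begin{proof}
Put $d=s^{1/3}$. Call a $j$-chain $C$ {\em calm} if
\[
|\sh(C)\setminus\sh(C')|\le d\,|C\setminus C'|
\]
for every initial segment $C'$ of $C$, including the empty one. We need two facts.

\begin{enumerate}
\item If a set $U$ is a union of calm $j$-chains, then their shadows together have at most $d|U|$ vertices.
\item A $j$-chain whose shadow has at most $s$ vertices has at most $s/d$ initial segments that are not calm.
\end{enumerate}

For the first, note that two $j$-chains with a common vertex agree up to that vertex. Add the chains one by one. Each new chain $C$ meets the union of the earlier ones in an initial segment $C'$, whose shadow has been counted already. So it contributes $|C\setminus C'|$ vertices to $U$, and at most $d$ times as many to the shadows.

For the second, take the longest initial segment $K$ that is not calm, and an initial segment $K'$ of $K$ that shows this. The number of initial segments longer than $K'$ and contained in $K$ is $|K\setminus K'|<(|\sh(K)|-|\sh(K')|)/d$. Continue in the same way inside $K'$, and add up these bounds.

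Say that $j$ is {\em calm at $v$} if $A_j(v)\cup\{v\}$ is a calm $j$-chain. Call $v$ {\em balanced} if all three indices are calm at $v$. We color $V$ in increasing order. At $v$ we {\em neglect} one index: an arbitrary one if $v$ is balanced, and one that is not calm at $v$ otherwise. Let the other two indices be $j$ and $j+1$. If some color is missing from $A_j(v)\cup A_{j+1}(v)$, give it to $v$. Otherwise give $v$ a color missing from $A_{j+1}(v)$, or any color if none is missing. Thus, if $i$ is not neglected at $v$ and $A_i(v)\cup A_{i+1}(v)$ misses a color, then the color of $v$ does not occur in $A_i(v)$.

Let $E$ be as in the statement, and suppose that it misses a color. By the last observation, each of its chains has at most two vertices at which $i$ is not neglected. From every chain of $E$ that has a balanced vertex take the last one, and let $B$ be the set of these vertices. Then $|B|\le s$. Put
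\[
U_j=\bigcup_{v\in B}\big(A_j(v)\cup\{v\}\big)\qquad(j\in\Z_3).
\]
For $v\in B$, the set $A_{j+1}(v)$ lies in the shadow of the calm $j$-chain $A_j(v)\cup\{v\}$. So the first fact gives $|U_{j+1}|\le d|U_j|+s$. Since $U_{i+1}\subset S\cup B$, going around the cycle yields
\[
|U_{i+1}|\le2s,\qquad |U_{i+2}|\le3ds,\qquad |U_i|\le4d^2s .
\]

The set $U_i$ contains all balanced vertices of the chains of $E$. At any other vertex of these chains, $i$ is either not neglected or not calm. By the second fact, each chain has at most $2+s/d$ such vertices. Therefore
\[
|E|\le s+4d^2s+s(2+s/d)\le8s^{5/3}.\qedhere
\]
\end{proof}

\section{Sequential hypergraphs}\label{secseq}

Here we prove Theorem \ref{seqthm}. We color a given vertex set $X$ in increasing order, consulting many independent copies of the two-coloring rule.

A {\em $t$-machine} works as follows. When a vertex $v$ is reached, the machine proposes one of its two {\em sides}. Knowing the proposal, we decide whether to {\em feed} $v$ to the machine. If we do, $v$ is placed on the proposed side. Whatever we decide, the machine guarantees the following: {\em if at the end an edge has fewer than $t$ vertices on one side, then it has at most $t(h-1)$ vertices on the other side.}

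\begin{claim}\label{machine}
An $h$-sequential hypergraph has a $t$-machine for every $t\ge1$.
\end{claim}

\begin{proof}
For $t=1$ the sides are red and blue, and the proposal is $\chi_{Y\cup\{v\}}(v)$, where $Y$ is the set of vertices fed so far. By sequentiality, the final sides are the color classes of $\chi_Y$ for the final set $Y$. This gives the guarantee.

For general $t$, arrange $t^2$ such $1$-machines in $t$ rows of length $t$. If all machines of some row propose red, we propose the first side, and feeding $v$ means feeding it to all machines of one such row. Otherwise we propose the second side, and feeding $v$ means feeding it to one machine proposing blue in each row.

Suppose that an edge $E$ has fewer than $t$ vertices on the first side. Then some row has received no red vertex of $E$, so each of its $t$ machines has at most $h-1$ blue vertices of $E$. Every vertex on the second side was fed to one of these machines, so $E$ has at most $t(h-1)$ vertices on that side.

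Suppose that $E$ has fewer than $t$ vertices on the second side. Then every row has a machine with no blue vertex of $E$. So every row has received at most $h-1$ vertices of $E$ from the first side, which makes at most $t(h-1)$ in total.
\end{proof}

We also use a theorem of Afek, Gafni and Linial, with a short proof for completeness.

\begin{lem}[\cite{AGL}]\label{king}
Let $G_1$ and $G_2$ be tournaments on the same finite non-empty set. Let $D(a)$ consist of $a$ and its out-neighbors in $G_1$. Then there is an $a$ such that every $c\notin D(a)$ receives an arc of $G_2$ from some $b\in D(a)$.
\end{lem}

\begin{proof}
Otherwise, for every $a$ there is an $f(a)\notin D(a)$ that sends an arc of $G_2$ to every element of $D(a)$. Let $K$ be the vertex set of a cycle of the map $f$. For $a\in K$, the out-degree of $f(a)$ in $G_2[K]$ is larger than the out-degree of $a$ in $G_1[K]$. As $f$ permutes $K$, summing over $K$ gives $\binom{|K|}2>\binom{|K|}2$, a contradiction.
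\end{proof}

Put $t=(k-1)(h-1)+1$. For every pair $\{a,b\}$ of the $k$ colors, set up a $1$-machine and a separate $t$-machine, both with sides named $a$ and $b$. When $v\in X$ is reached, their proposals define two tournaments on the colors. In $G_1$ we direct $ab$ from $a$ to $b$ if the $1$-machine of $\{a,b\}$ proposes $a$, and $G_2$ is defined likewise by the $t$-machines. Take $a$ from Lemma \ref{king}, write $D_v=D(a)$, and do the following.

\begin{itemize}
\item Give $v$ the color $a$.
\item For every $b\in D_v\setminus\{a\}$, feed $v$ to the $1$-machine of $\{a,b\}$. It lands on side $a$.
\item For every $c\notin D_v$, choose a $b\in D_v$ that sends an arc of $G_2$ to $c$, and feed $v$ to the $t$-machine of $\{b,c\}$. It lands on side $b$.
\end{itemize}

Suppose that $E$ is an edge and $E\cap X$ misses the color $c$. A vertex on side $c$ of the $1$-machine of a pair has color $c$, so $E$ has no such vertex. Every $v\in E\cap X$ with $c\in D_v$ was fed to the $1$-machine of one of the $k-1$ pairs containing $c$. Hence there are at most $(k-1)(h-1)=t-1$ such vertices $v$.

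A vertex $v$ on side $c$ of the $t$-machine of a pair has $c\in D_v$. So $E$ has fewer than $t$ vertices on side $c$ of each of these $k-1$ machines, and at most $t(h-1)$ on the other side. Every $v\in E\cap X$ with $c\notin D_v$ lies on one of these other sides. Altogether
\[
|E\cap X|\le(t-1)+(k-1)t(h-1)=t^2-1,
\]
and so $m_k(\HH)\le t^2$.\hfill$\Box$

\subsection*{Remarks}

In our examples $m_2$ tends to infinity. They therefore do not decide whether $m_k=O(k)$ holds for each fixed hereditary family with finite $m_2$. They do show that the constant in such a bound would have to be $\Omega(m_2^{5/3})$. We also do not prove a polynomial bound for hypergraphs that are not sequential. By Theorem \ref{seqthm}, an example with $m_3$ superquadratic in $m_2$ would need two-colorings that look ahead in $X$, whatever the order of the vertices.

\end{document}
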